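# The integral equivariant K-theory of wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segal and Wang showed that $\bigoplus_n K^*_{G\wr S_n}(X^n)\otimes\mathbb C$ is a supersymmetric algebra on countably many copies of $K_G^*(X)\otimes \mathbb C$. We compute the groups $K^*_{G\wr S_n}(X^n)$ themselves, including all torsion, for every $n$, whenever $K_G^*(X)$ is a direct sum of cyclic groups. This covers all compact manifolds with a smooth action of a compact Lie group. With no hypothesis on $K^*_G(X)$, we determine the ring modulo torsion over $\mathbb Z$. As an application we compute the integral topological K-theory of the Hilbert schemes of points on every smooth complex projective surface.

## 1. Introduction

Let $G$ be a compact group and $X$ a locally compact Hausdorff $G$-space, both second countable. Put $G_n=G\wr S_n$.

It is convenient to work more generally. Let $\mathcal N$ be the class of separable nuclear C\*-algebras satisfying the universal coefficient theorem (UCT). For $A\in\mathcal N$ put
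$$\mathcal F_n(A)=K_*(A^{\otimes n}\rtimes S_n),\qquad \mathcal F(A)=\bigoplus_{n\ge0}\mathcal F_n(A).$$
We call $n$ the *weight* and the $\mathbb Z/2$-degree the *parity*. Induction makes $\mathcal F(A)$ a ring.

The algebra $A=C_0(X)\rtimes G$ is of type I, so it lies in $\mathcal N$. Since $A^{\otimes n}\rtimes S_n=C_0(X^n)\rtimes G_n$, the Green–Julg theorem gives
$$K_*(A)=K_G^*(X),\qquad \mathcal F_n(A)=K^*_{G_n}(X^n).$$

### Previous results

For finite $G$, Wang [Wa, Theorem 3] proved that
$$\bigoplus_{n\geq 0} q^nK^*_{G_n}(X^n)\otimes\mathbb C\;\cong\;\mathcal S\Big(\bigoplus_{r\ge1}q^rK_G^*(X)\otimes\mathbb C\Big),\tag{1}$$
where $\mathcal S$ is the supersymmetric algebra and $q$ records the weight. The case $G=1$ is due to Segal [Se]. See [FS] for orbifolds, [CRV] for another proof, and [Jo] for the $\lambda$-ring structure. The proof of (1) uses the fixed point decomposition, which loses all torsion.

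The following integral results are known.

* The case of a point is classical [Mac]. Karoubi [Ka] computed $K^*_{S_n}(\mathbb R^n)$.
* Izumi [Iz] computed $\mathcal F_2(A)$ whenever $K_*(A)$ is finitely generated.
* Chakraborty, Echterhoff, Kranz and Nishikawa [CEKN], extending an argument of Izumi, showed that $\mathcal F_n(A)$ depends only on $K_*(A)$. With the first item, this determines the groups when $K_*(A)$ is free. They single out the computation for Cuntz algebras and finite groups other than $\mathbb Z/2$ as a challenging task.
* Bunke [Bu] treated Cuntz algebras and cyclic groups of prime order not dividing the torsion. He also reports an unpublished computation of Kranz and Nishikawa for the cyclic group of order 3.
* McClure [McC] computed the mod $p$ K-homology of the Borel constructions $ES_n\times_{S_n}X^n$, with its Bockstein spectral sequence. The Borel theory at $p$ sees only the permutations of $p$-power order.

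To my knowledge, $\mathcal F_n(A)$ had not been determined for $n\ge3$ when $K_*(A)$ has torsion at a prime $p\le n$. We determine it for all $n$ and all primes.

### New results

Let $M(a)$ be the chain complex $\mathbb Z\xrightarrow{a}\mathbb Z$ in degrees $1$ and $0$. The symbol $\Sigma$ raises degrees by one, $q^n$ places a complex in weight $n$, and $\nu_p$ is the $p$-adic valuation. To a cyclic group of infinite or prime power order and a parity $\epsilon\in\{0,1\}$ we attach a complex:
$$C(\mathbb Z,0)=\bigotimes_{r\ge1}\ \bigoplus_{j\ge0}q^{rj}\,\mathbb Z,\qquad\quad C(\mathbb Z,1)=\bigotimes_{r\ge1}\big(\mathbb Z\oplus q^r\,\Sigma\mathbb Z\big),$$
$$C(\mathbb Z/p^k,\epsilon)=\bigotimes_{r\ge1,\ p^k\nmid r}\Big(\mathbb Z\oplus\bigoplus_{j\ge1}q^{rj}\,\Sigma^{-\epsilon}M\big(p^{\,k-\nu_p(r)+\nu_p(j)}\big)\Big).$$
An infinite tensor product is the union of the finite ones along the summands $\mathbb Z$ of weight zero.

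**Theorem A.** *Let $A\in\mathcal N$. Suppose that $K_*(A)=\bigoplus_\alpha Z_\alpha$, where $Z_\alpha$ is cyclic of infinite or prime power order and has parity $\epsilon_\alpha$. Let $C^{(n)}$ be the weight $n$ part of $\bigotimes_\alpha C(Z_\alpha,\epsilon_\alpha)$. Then for all $n\geq0$ and $\epsilon\in\{0,1\}$,*
$$K_\epsilon(A^{\otimes n}\rtimes S_n)\;\cong\bigoplus_{i\equiv\epsilon\ (2)}H_i\big(C^{(n)}\big).$$
*In particular, this computes $K^\epsilon_{G_n}(X^n)$ whenever $K^*_G(X)$ is finitely generated.*

Torsion behaves differently from what (1) suggests. The $r$-th tensor factor sees only the subgroup $r\cdot\mathbb Z/p^k$, and it disappears when $p^k\mid r$. Its homology consists of the divided powers of this subgroup rather than the symmetric powers.

For $n=2$ and $K_*(A)=\mathbb Z/2^k$, the theorem gives $\mathbb Z/2^{k+1}\oplus\mathbb Z/2^{k-1}$, in agreement with [Iz]. For $K_0(A)=\mathbb Z/2$ and $K_1(A)=0$ it gives:

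| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $K_0$ | $\mathbb Z/2$ | $\mathbb Z/4$ | $(\mathbb Z/2)^2$ | $\mathbb Z/8\oplus\mathbb Z/2$ |
| $K_1$ | $0$ | $0$ | $0$ | $\mathbb Z/2$ |

Corollary 6.1 below gives a product formula for the number of cyclic summands of each order. The isomorphism in Theorem A is additive and depends on choices. We do not determine the products of torsion classes.

Modulo torsion there is a natural multiplicative statement. For an abelian group $V$, let $\Lambda(V)$ be the commutative ring generated by elements $h_n(a)$ of weight $n$, for $n\ge1$ and $a\in V$, subject to
$$H(a+a')=H(a)H(a'),\qquad\text{where } H(a)=1+\sum_{n\ge1}h_n(a)t^n .$$
It represents the functor $R\mapsto\operatorname{Hom}(V,1+tR[[t]])$. Hence $\Lambda(-)$ takes direct sums to tensor products and commutes with filtered colimits. The ring $\Lambda:=\Lambda(\mathbb Z)=\mathbb Z[h_1,h_2,\dots]$ is the ring of symmetric functions. Write $\overline V$ for $V$ modulo torsion.

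**Theorem B.** *Let $A\in\mathcal N$ be arbitrary.*

1. *There is a natural isomorphism of rings, graded by weight and parity,*
$$\overline{\mathcal F(A)}\;\cong\;\Lambda\big(\overline{K_0(A)}\big)\otimes\bigwedge\Big(\bigoplus_{r\ge1}q^r\,\overline{K_1(A)}\Big).$$
2. *The group $\mathcal F(A)$ has $p$-torsion if and only if $K_*(A)$ does.*
3. *If $p^k$ kills the $p$-primary torsion of $K_*(A)$, then $p^{k+\lfloor\log_pn\rfloor}$ kills that of $\mathcal F_n(A)$ for $n\geq 1$. This is the exact exponent if $K_*(A)$ is finitely generated, has positive rank, and has an element of order $p^k>1$.*

Taking $\log H(a)$ identifies $\Lambda(V)\otimes\mathbb C$ with the symmetric algebra on $\bigoplus_r q^rV\otimes\mathbb C$. So part 1 recovers (1).

Totaro [To] proved that the Hilbert schemes $Y^{[n]}$ of a smooth projective surface $Y$ have torsion-free cohomology if $Y$ does. In K-theory we can now treat every surface.

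**Corollary C.** *Let $Y$ be a smooth connected complex projective surface with Betti numbers $b_i$, and let $\tau$ be the torsion subgroup of $H_1(Y;\mathbb Z)$. Then the topological K-theory $K^*(Y^{[n]})$ is given by the formula of Theorem A, applied to $K_0=\mathbb Z^{2+b_2}\oplus\tau$ and $K_1=\mathbb Z^{2b_1}\oplus\tau$.*

### Method

We lift $\mathcal F(A)$ to a commutative ring spectrum (§2) and resolve it simplicially, in the manner of Dold and Puppe (§3). For $K_*(A)=\mathbb Z/p^k$ this produces a Koszul complex over $\Lambda$. We split that complex into a tensor product of elementary complexes, in the style of Cartan's computation for Eilenberg–Mac Lane spaces (§4). The splitting uses Joyal's $\delta$-operation [Joy], which plays the part of McClure's operations.

The elementary complexes lie in degrees $0$ and $1$. This lets us lift the splitting to spectra, so no differentials or extension problems remain. Torsion of odd parity then follows by duality (§5).

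## 2. The Fock space as a ring spectrum

All C\*-algebras are separable, and their tensor products are minimal. We use three known results.

**(K1)** ([LN]; [BEL, Theorems 1.3, 1.4 and Proposition 1.7].) Let $\mathrm{KK}$ be the $\infty$-category obtained from C\*-algebras by inverting the KK-equivalences. It is stable and symmetric monoidal, and its homotopy category is Kasparov's category. Semisplit extensions become fibre sequences, and countable $c_0$-sums become coproducts.

Consequently $K=\operatorname{map}(\mathbb C,-)$ is an exact, lax symmetric monoidal functor to modules over $KU=K(\mathbb C)$, with $\pi_*K(A)=K_*(A)$. Tensor products of modules are taken over $KU$.

**(K2)** ([RS].) The class $\mathcal N$ contains the type I algebras and is closed under extensions and countable inductive limits. Algebras in $\mathcal N$ with isomorphic K-theory are KK-equivalent, and each is KK-equivalent to a commutative algebra. For $A\in\mathcal N$, the map $K(A)\otimes K(B)\to K(A\otimes B)$ is an equivalence.

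**(K3)** ([CEKN, Lemma 2.4].) If a $*$-homomorphism $f$ is a KK-equivalence, then $f^{\otimes n}$ is a $KK^{S_n}$-equivalence.

Let $\mathbb K$ be the algebra of compact operators on $\ell^2$. Put
$$P_0(A)=\mathbb C,\qquad P_n(A)=\big((A\otimes\mathbb K)^{\otimes n}\big)^{S_n},\qquad P(A)=\bigoplus_{n\geq 0}P_n(A).$$
For $n\ge1$, the representation $(\ell^2)^{\otimes n}$ of $S_n$ is an infinite multiple of the regular one. So $P_n(A)\cong(A^{\otimes n}\rtimes S_n)\otimes\mathbb K$, naturally in $A$.

By (K3) and descent, $P_n$ and $P$ preserve KK-equivalences. They therefore define functors on $\mathrm{KK}$. They also preserve $\mathcal N$, because they preserve nuclearity and take commutative algebras to type I algebras. Put
$$F_n(A)=K(P_nA),\qquad F(A)=K(PA)=\bigoplus_nF_n(A).$$
The homotopy groups of $F(A)$, with degrees read mod 2, form $\mathcal F(A)$.

**Lemma 2.1.** *The functor $F$ lifts to a functor from $\mathrm{KK}$ to commutative $KU$-algebras. The product maps $F_i\otimes F_j$ to $F_{i+j}$ and gives the induction product on $\mathcal F$. For $A,B\in\mathcal N$, the two inclusions induce an equivalence $F(A)\otimes F(B)\simeq F(A\oplus B)$.*

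*Proof.* Project $((A\oplus B)\otimes\mathbb K)^{\otimes n}$ onto its summands $(A\otimes\mathbb K)^{\otimes i}\otimes(B\otimes\mathbb K)^{\otimes j}$. On invariants this gives an isomorphism
$$P_n(A\oplus B)\cong\bigoplus_{i+j=n}P_i(A)\otimes P_j(B).\tag{2}$$
These isomorphisms are associative and unital. They are symmetric because invariant tensors are fixed by block permutations. So $P$ is a symmetric monoidal functor from C\*-algebras with $\oplus$ to C\*-algebras with $\otimes$.

By the universal property of monoidal localization [Lu, 4.1.7.4], $P$ descends to a symmetric monoidal functor $(\mathrm{KK},\oplus)\to(\mathrm{KK},\otimes)$. In $\mathrm{KK}$ the sum $\oplus$ is the coproduct. Hence every object is functorially a commutative algebra for $\oplus$, with multiplication the fold map $\nabla\colon A\oplus A\to A$ [Lu, §2.4.3].

Applying $P$ and then $K$ gives the lift. Its product is $F(A)\otimes F(A)\to F(A\oplus A)\xrightarrow{F(\nabla)}F(A)$, which adds weights. The last assertion follows from (2) and (K2).

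It remains to identify the product. Up to Morita equivalence, $\nabla$ is the diagonal embedding $A\oplus A\to M_2(A)$. Let $Z=S_n/(S_i\times S_j)$. On the $(i,j)$ summand, the $n$-th tensor power of this embedding is the inclusion
$$C(Z)\otimes A^{\otimes n}\to\operatorname{End}(\mathbb C[Z])\otimes A^{\otimes n}.$$
On $S_n$-equivariant K-theory this is induction from $S_i\times S_j$. ∎

**Lemma 2.2.** *There is a natural ring map $\Lambda(K_0A)\to\mathcal F(A)$. It is an isomorphism if $A\in\mathcal N$, $K_1(A)=0$, and $K_0(A)$ is free of finite rank.*

*Proof.* We have $\mathcal F(\mathbb C)=\bigoplus_nR(S_n)=\Lambda$, with $h_n$ the trivial representation [Mac, I.7]. For $a\in K_0(A)=KK(\mathbb C,A)$, send $h_n(a)$ to $\mathcal F(a)(h_n)$.

The diagonal $\mathbb C\to\mathbb C^2$ induces restriction to the subgroups $S_i\times S_j$. So it sends $h_n$ to $\sum_{i+j=n} h_i\otimes h_j$, where $h_0=1$. Composing with $(a,a')\in KK(\mathbb C^2,A)$ gives the relation $H(a+a')=H(a)H(a')$.

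Under the last hypothesis $A$ is KK-equivalent to some $\mathbb C^l$. The map is then an isomorphism by Lemma 2.1. ∎

A $KU$-module is determined up to equivalence by its homotopy groups, since $\pi_*KU$ has graded global dimension one. For a complex $C$ of free abelian groups, let $KU[C]$ be the module with $\pi_\epsilon=\bigoplus_{i\equiv\epsilon}H_i(C)$. For example, $KU[M(a)]=KU/a$.

**Lemma 2.3.** *If the homology groups of $C$ and $C'$ are direct sums of cyclic groups, then so are those of $C\otimes C'$, and $KU[C\otimes C']\simeq KU[C]\otimes KU[C']$.*

*Proof.* Up to homotopy equivalence, both complexes are sums of shifts of $\mathbb Z$ and of complexes $M(a)$ with $a$ a prime power. So it suffices to treat $M(a)$ and $M(b)$ with $a,b$ prime powers.

If $a$ and $b$ are coprime, both sides vanish. Otherwise assume $a\mid b$. Since $\pi_1(KU/a)=0$, the group of homotopy classes of module endomorphisms of $KU/a$ is $\mathbb Z/a$. So $b$ acts as zero, and $KU/a\otimes KU/b\simeq KU/a\oplus\Sigma KU/a$. In the same way $M(a)\otimes M(b)\simeq M(a)\oplus\Sigma M(a)$. ∎

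## 3. Resolutions

Let $0\to I\to B\to Q\to0$ be an extension of algebras in $\mathcal N$. Its Čech nerve $B_\bullet$ is the simplicial C\*-algebra with
$$B_s=\{(x_0,\dots,x_s)\in B^{s+1}:\text{ all }x_i\text{ have the same image in }Q\}.$$

**Lemma 3.1.** *The augmentation $|F(B_\bullet)|\to F(Q)$ is an equivalence.*

*Proof.* Fix $n\geq 1$. We first filter $P_n(B)$, naturally in the extension. Similar filtrations appear in [Iz, Bu].

Tensor $I,B,Q$ with $\mathbb K$ and suppress this from the notation. For $\Omega\subset\{1,\dots,n\}$, let $I_\Omega\subset B^{\otimes n}$ be the ideal with $I$ in the positions in $\Omega$ and $B$ elsewhere. Put $J_t=\sum_{|\Omega|=t}I_\Omega$, so that $B^{\otimes n}=J_0\supset\dots\supset J_{n+1}=0$.

We have $I_\Omega I_{\Omega'}=I_{\Omega\cup\Omega'}$. So for $|\Omega|=t$ the images of the $I_\Omega$ in $J_t/J_{t+1}$ are mutually orthogonal, and
$$I_\Omega\cap J_{t+1}=I_\Omega J_{t+1}=\sum_{l\notin\Omega}I_{\Omega\cup\{l\}}.$$
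By nuclearity, $J_t/J_{t+1}=\bigoplus_{|\Omega|=t}I^{\otimes\Omega}\otimes Q^{\otimes\Omega^c}$.

Taking $S_n$-invariants is exact. Hence $P_n(B)$ has a natural finite filtration by ideals with subquotients $P_t(I)\otimes P_{n-t}(Q)$, for $0\le t\le n$. All these algebras are nuclear, so the extensions are semisplit by the Choi–Effros theorem.

Apply this to the extensions $0\to I^{s+1}\to B_s\to Q\to0$. The fibre of $|F_n(B_\bullet)|\to F_n(Q)$ acquires a finite filtration with quotients
$$\big|K\big(P_t(I^{\bullet+1})\otimes P_{n-t}(Q)\big)\big|,\qquad1\le t\le n.$$
The augmented simplicial algebra $I^{\bullet+1}\to0$ has the extra degeneracy $(x_0,\dots,x_s)\mapsto(0,x_0,\dots,x_s)$. Every functor preserves extra degeneracies. So the displayed realization is $K(P_t(0)\otimes P_{n-t}(Q))=0$. ∎

For the rest of this section assume that $K_1(I)=K_1(B)=0$, and that $K_0(I)$ and $K_0(B)$ are free of finite rank.

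Consider the diagonal $B\to B_s$ and the $s$ maps $I\to B_s$ given by $x\mapsto(0,\dots,0,x,\dots,x)$ with $1,\dots,s$ zeros. The projection of $B_s$ to its first coordinate is split by the diagonal and has kernel $I^s$. Hence $K_1(B_s)=0$, and these maps identify $K_0(B_s)$ with $K_0(B)\oplus K_0(I)^s$. Under this identification the faces and degeneracies are those of the bar construction. By Lemma 2.2,
$$\pi_1F(B_s)=0,\qquad\pi_0F(B_\bullet)=\operatorname{Bar}_\bullet\big(\Lambda(K_0B),\,\Lambda(K_0I),\,\mathbb Z\big).$$
Let $N$ be the normalized chain complex of this simplicial ring. We use the convention $N_1=\ker d_1$, with differential $\partial=d_0$. With the shuffle product, $N$ is a strictly graded-commutative differential graded algebra (dga).

Let $\Bbbk$ be $\mathbb Z$ or $\mathbb Z_{(p)}$, and let a subscript $\Bbbk$ denote localization. Suppose $\Lambda(K_0I)_\Bbbk$ is a polynomial ring on homogeneous elements $x_\lambda$ of positive weight. Let $g_\lambda$ be their images in $\Lambda(K_0B)_\Bbbk$. Then $y_\lambda\mapsto[x_\lambda]$ defines a quasi-isomorphism of dgas
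$$\Big(\Lambda(K_0B)_\Bbbk\otimes\bigwedge(y_\lambda),\ \ \partial y_\lambda=g_\lambda\Big)\longrightarrow N_\Bbbk.\tag{3}$$
Indeed, (3) is the base change of the comparison map from the Koszul resolution of $\Bbbk$ over $\Lambda(K_0I)_\Bbbk$ to the bar resolution.

**Proposition 3.2.** *Let $(C_r)$ be a countable family of complexes. Suppose each is the direct sum of $\mathbb Z$ and of complexes of the forms $q^nM(a)$ and $q^n\Sigma\mathbb Z$, with $n,a>0$. Let $f_r\colon C_r\to N_\Bbbk$ be weight-preserving chain maps with $f_r(1)=1$, and suppose that their product $(\bigotimes_rC_r)_\Bbbk\to N_\Bbbk$ is a quasi-isomorphism.*

*Then there are maps $KU[C_r]_\Bbbk\to F(Q)_\Bbbk$ whose product is a weight-preserving equivalence*
$$\bigotimes_rKU[C_r]_\Bbbk\xrightarrow{\ \simeq\ }F(Q)_\Bbbk .$$

*Proof.* Put $T_\bullet=F(B_\bullet)_\Bbbk$, a simplicial commutative algebra. For a simplicial set $S$, let $KU_\Bbbk\{S\}$ be the simplicial module that is free on $S_s$ in degree $s$. By the Yoneda lemma, homotopy classes of maps $KU_\Bbbk\{\Delta^s\}\to T_\bullet$ correspond to elements of $\pi_0T_s$.

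Consider a summand $q^nM(a)$ of $C_r$. Its generators map to elements $u\in\pi_0T_0$ and $v\in\pi_0T_1$ of weight $n$, with $d_0v=au$ and $d_1v=0$. Let $U_\bullet$ be the pushout of
$$KU_\Bbbk\{\Delta^1\}\longleftarrow KU_\Bbbk\{\partial\Delta^1\}\longrightarrow KU_\Bbbk\{\Delta^0\},$$
where the right map is $a$ on the face $d_0$ and $0$ on the face $d_1$. The two relations say that $v$ and $u$ define homotopic maps on $KU_\Bbbk\{\partial\Delta^1\}$. A choice of homotopy gives a map from $U_\bullet$ to the weight $n$ summand of $T_\bullet$.

The left map in the pushout is levelwise the inclusion of a subset of a basis. So each $U_s$ is free on generators of degree zero, and the normalized complex of $\pi_0U_\bullet$ is $M(a)_\Bbbk$. The induced map to $N_\Bbbk$ is $f_r$. Realizing the pushout gives $|U_\bullet|=KU_\Bbbk/a$.

For a summand $q^n\Sigma\mathbb Z$, do the same with $0$ in place of $KU_\Bbbk\{\Delta^0\}$. For the summand $\mathbb Z$, use the unit. Adding these maps gives $U^r_\bullet\to T_\bullet$ with $|U^r_\bullet|=KU[C_r]_\Bbbk$.

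Now multiply in $T_\bullet$ to get a map from the levelwise tensor product,
$$\mu\colon\bigotimes_rU^r_\bullet\longrightarrow T_\bullet .$$
Both sides have no odd homotopy in any simplicial degree. By the Eilenberg–Zilber theorem and the definition of the shuffle product, our hypothesis says that $\pi_0\mu$ is a quasi-isomorphism on normalized complexes.

So $\mu$ is an isomorphism on the $E^2$-terms of the skeletal spectral sequences, which have the form $H_s(\pi_tT_\bullet)\Rightarrow\pi_{s+t}|T_\bullet|$. These converge, because the skeletal filtration is exhaustive and bounded below. Hence $|\mu|$ is an equivalence.

Realization commutes with tensor products, and $|T_\bullet|\simeq F(Q)_\Bbbk$ as algebras by Lemma 3.1. Thus $|\mu|$ is the product of the maps $|U^r_\bullet|\to F(Q)_\Bbbk$. It preserves weights by Lemma 2.1. ∎

## 4. Splitting the Koszul complex

Fix a prime $p$ and $k\ge1$, and write $\nu=\nu_p$. Let $N$ be the complex of §3 in the case where $K_0(I)\to K_0(B)$ is $p^k\colon\mathbb Z\to\mathbb Z$. The induced endomorphism $[p^k]$ of $\Lambda$ sends $H=1+\sum h_nt^n$ to $H^{p^k}$. For $p^k\nmid r$ put
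$$C_r=\mathbb Z\oplus\bigoplus_{j\ge1}q^{rj}M\big(p^{\,k-\nu(r)+\nu(j)}\big).$$

**Proposition 4.1.** *There are weight-preserving chain maps $f_r\colon C_r\to N_{(p)}$ with $f_r(1)=1$ whose product $(\bigotimes_{p^k\nmid r}C_r)_{(p)}\to N_{(p)}$ is a quasi-isomorphism.*

*Proof.* **Step 1: generators.** Let $R=\Lambda_{(p)}$, and let $w_n$ be the power sums, so that $\log H=\sum w_nt^n/n$. Raising the variables of a symmetric function to the $p$-th power defines a ring endomorphism $\phi$ of $R$. It satisfies $\phi(w_n)=w_{pn}$ and $\phi(a)\equiv a^p\pmod p$. Put
$$\delta(a)=\frac{\phi(a)-a^p}{p}.$$
The operations $\phi$ and $\delta$ commute, and both multiply weights by $p$. They satisfy
$$\delta(a+b)\equiv\delta(a)+\delta(b)\pmod{ab},\qquad\delta(cb)=\phi(c)\delta(b)+\delta(c)b^p.\tag{4}$$
Since $[p^k]w_n=p^kw_n$, the map $[p^k]$ commutes with $\phi$, and hence with $\delta$.

For $p\nmid d$ and $s\ge0$ put $x_{d,s}=\delta^s(w_d)$. Modulo decomposables,
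$$p^sx_{d,s}\equiv w_{dp^s}\equiv dp^s\,h_{dp^s}.$$
The module of indecomposables is free on the $h_n$, so $x_{d,s}\equiv d\,h_{dp^s}$. As $d$ is a unit, $R$ is the polynomial ring on the $x_{d,s}$. By (3), we may replace $N_{(p)}$ by the Koszul dga $L$ over $R$ on the elements
$$g_{d,i}=[p^k]x_{d,i}=\delta^i(p^kw_d)\qquad(p\nmid d,\ i\ge0).$$
In Steps 2 and 3 we fix $d$ and omit it from the notation.

**Step 2: simpler relations.** Put
$$b_i=p^{k-i}\phi^i(x_0)\quad(0\le i\le k),\qquad b_{k+s}=\phi^k(x_s)\quad(s\ge0).$$
Then $b_i$ has weight $dp^i$. For $i<k$ we have $b_i/p\in R$ and $\delta(b_i)=b_{i+1}-(b_i/p)\,b_i^{p-1}$. For $i\ge k$ we have $\delta(b_i)=b_{i+1}$. In both cases
$$\delta(b_i)\equiv b_{i+1}\pmod{b_i}.\tag{5}$$

We claim that $g_i=b_i+\sum_{l<i}c_{il}b_l$ for some $c_{il}\in R$, which can then be chosen homogeneous. This is clear for $i=0$. If it holds for $i$, then (4) and (5) give
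$$g_{i+1}=\delta(g_i)\equiv\delta(b_i)+\sum_{l<i}\phi(c_{il})\delta(b_l)\equiv b_{i+1}\pmod{(b_0,\dots,b_i)}.$$
This proves the claim. After a unitriangular change of the exterior generators, we therefore have
$$L=R\otimes\bigwedge(y_{d,i}),\qquad\partial y_{d,i}=b_{d,i}.$$

**Step 3: the chain maps.** Define an additive map $\Phi\colon L_1\to L_1$ by $\Phi(cy)=\phi(c)\Phi(y)$ for $c\in R$, and
$$\Phi(y_i)=p\,y_{i+1}\quad(i<k),\qquad\Phi(y_i)=b_i^{p-1}y_i+p\,y_{i+1}\quad(i\ge k).$$
We have $\phi(b_i)=pb_{i+1}$ for $i<k$, and $\phi(b_i)=b_i^p+pb_{i+1}$ for $i\ge k$. Therefore $\partial\Phi=\phi\,\partial$.

Fix $i<k$ and put $r=dp^i$. Define $z_s\in R$ and $\eta_s\in L_1$, both of weight $rp^s$, by
$$z_s=\phi^i(x_s),\qquad\eta_0=y_i,\qquad\eta_{s+1}=\Phi(\eta_s)-z_s^{p-1}\eta_s .$$
Since $\phi(z_s)-z_s^p=pz_{s+1}$, induction on $s$ gives
$$\partial\eta_s=p^{k-i+s}z_s.\tag{6}$$
Since $i<k$, the map $\Phi$ sends $Ry_i+pL_1$ into $pL_1$. So a second induction gives
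$$\eta_s\equiv(-1)^s(z_0\cdots z_{s-1})^{p-1}\,y_i\pmod{pL_1}.\tag{7}$$

For $j\geq 0$ with base $p$ expansion $j=\sum_sj_sp^s$, put $u_{r,j}=\prod_sz_s^{j_s}$. For $j\ge1$ put
$$v_{r,j}=u_{r,\,j-p^{\nu(j)}}\;\eta_{\nu(j)}.$$
Both elements have weight $rj$, and $u_{r,0}=1$. By (6),
$$\partial v_{r,j}=p^{\,k-\nu(r)+\nu(j)}\,u_{r,j}.$$
So these elements define a chain map $f_r\colon C_r\to L$.

The digits of $j-1$ are those of $j-p^{\nu(j)}$, except that the lowest $\nu(j)$ digits are $p-1$ instead of $0$. Hence (7) gives
$$v_{r,j}\equiv\pm\,u_{r,j-1}\,y_{d,i}\pmod p.\tag{8}$$

**Step 4: reduction modulo $p$.** In each weight, the product of the $f_r$ is a map of bounded complexes of finitely generated free $\mathbb Z_{(p)}$-modules. By Nakayama's lemma it suffices to show that it is a quasi-isomorphism modulo $p$.

Modulo $p$ we have $b_{d,i}\equiv0$ for $i<k$, and $b_{d,k+s}\equiv x_{d,s}^{p^k}$. The latter elements form a regular sequence. Therefore
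$$H_*(L/p)=\mathbb F_p[x_{d,s}]\big/\big(x_{d,s}^{p^k}\big)\ \otimes\ \bigwedge\big(y_{d,i}:i<k\big).\tag{9}$$

The complex $C_r/p$ has zero differential. By (8), its basis maps, up to signs, to the elements $u_{r,j}\,y_{d,i}^{\,e}$ with $j\ge0$ and $e\in\{0,1\}$, where $r=dp^i$.

So a basis of $\bigotimes_rC_r/p$ is indexed by the finitely supported families $(j(r),e(r))_r$. Since $\phi^i(x_{d,s})\equiv x_{d,s}^{p^i}$, the corresponding basis element maps to
$$\pm\prod_{d,s}x_{d,s}^{\,m(d,s)}\ \prod_{d,\ i<k}y_{d,i}^{\,e(dp^i)},\qquad\text{where } m(d,s)=\sum_{i<k}j(dp^i)_s\;p^i .$$
Thus the $i$-th digit of $m(d,s)$ is the $s$-th digit of $j(dp^i)$. This transposition of digits is a bijection from the families $(j(r))$ to the finitely supported families with $0\le m(d,s)<p^k$.

So our basis maps bijectively, up to signs, onto the monomial basis of (9). ∎

## 5. Proof of Theorem A

We first suppose that $K_*(A)$ is a single cyclic group $Z$ of parity $\epsilon$, and show that $F(A)\simeq KU[C(Z,\epsilon)]$ in each weight. By (K2) we may choose any model for $A$.

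**The case $(\mathbb Z,0)$.** Here $\mathcal F(\mathbb C)=\mathbb Z[h_1,h_2,\dots]$, which is $C(\mathbb Z,0)$.

**The case $(\mathbb Z,1)$.** Take $Q=C_0(\mathbb R)$ and the extension
$$0\to C_0(\mathbb R\times(0,1))\to C_0(\mathbb R\times[0,1))\to Q\to0.\tag{10}$$
Here $K_0(I)=\mathbb Z$ and $K_0(B)=0$. By (3), the exterior algebra on the classes $[h_r]$, with zero differential, maps quasi-isomorphically to $N$.

Apply Proposition 3.2 with $\Bbbk=\mathbb Z$ and $C_r=\mathbb Z\oplus q^r\Sigma\mathbb Z$. This proves the claim. It also gives odd classes $\theta_r\in\mathcal F_r(Q)$ whose square-free monomials form a $\mathbb Z$-basis of $\mathcal F(Q)$. The ring $\mathcal F(Q)$ is supercommutative and torsion-free, so $\theta_r^2=0$. Hence
$$\mathcal F(C_0(\mathbb R))=\bigwedge(\theta_1,\theta_2,\dots).\tag{11}$$

**The case $(\mathbb Z/p^k,0)$.** Take the Cuntz algebra $Q=\mathcal O_{p^k+1}$ and its Toeplitz extension $0\to\mathbb K\to B\to Q\to0$. We have $K_1(B)=0$, and for suitable generators $K_0(\mathbb K)\to K_0(B)$ is $p^k\colon\mathbb Z\to\mathbb Z$ [Cu]. Propositions 3.2 and 4.1 and Lemma 2.3 give the claim after localization at $p$.

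Modulo decomposables, $[p^k]h_n\equiv p^kh_n$. So $[p^k]$ is an automorphism of $\Lambda[1/p]$, and $N[1/p]$ is acyclic in positive weights. By Lemma 3.1 and the skeletal spectral sequence, $F_n(Q)[1/p]=0$ for $n>0$. The homology of $C(\mathbb Z/p^k,0)$ is also $p$-primary torsion in positive weights.

So localization at $p$ changes neither side in positive weights. In weight zero both sides are $KU$.

**The case $(\mathbb Z/p^k,1)$.** In $\mathrm{KK}$, the algebra $Q=\mathcal O_{p^k+1}$ is the cofibre of $p^k$ on the unit. So it is dualizable. Its dual is the fibre $Q'=C_0(\mathbb R)\otimes Q$, which has $K_1(Q')=\mathbb Z/p^k$ and $K_0(Q')=0$.

The functor $A\mapsto A^{\otimes n}$ from C\*-algebras to $KK^{S_n}$ is symmetric monoidal for $\otimes$. By (K3) it descends to a symmetric monoidal functor on $\mathrm{KK}$, so it preserves duals. Using the Green–Julg theorem and its dual, we get
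$$\mathcal F_n(Q')\cong KK_*^{S_n}(\mathbb C,Q'^{\otimes n})\cong KK_*^{S_n}(Q^{\otimes n},\mathbb C)\cong KK_*(Q^{\otimes n}\rtimes S_n,\mathbb C).$$
For $n>0$ the group $\mathcal F_n(Q)$ is finite by the previous case. So the UCT identifies $\mathcal F_n(Q')$ with $\operatorname{Ext}(\mathcal F_n(Q),\mathbb Z)$, with parities reversed.

On the other side, $\operatorname{Hom}(M(a),\mathbb Z)\cong\Sigma^{-1}M(a)$. So in each weight $C(\mathbb Z/p^k,1)$ is the $\mathbb Z$-dual of $C(\mathbb Z/p^k,0)$. The homology groups of these two complexes are therefore related in the same way. This proves the claim.

**The general case.** By (K2), $A$ is KK-equivalent to the $c_0$-sum of the models $A_\alpha$ of the groups $Z_\alpha$. As in (2),
$$P_n\Big(\bigoplus_\alpha A_\alpha\Big)\cong\bigoplus_{\sum n_\alpha=n}\ \bigotimes_\alpha P_{n_\alpha}(A_\alpha).$$
Apply $K$, the Künneth equivalence of (K2), the four cases above and Lemma 2.3. This gives $F_n(A)\simeq KU[C^{(n)}]$, which is Theorem A. ∎

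## 6. Consequences

### Counting cyclic summands

Suppose $K_0(A)$ and $K_1(A)$ are finitely generated, of ranks $\beta_0$ and $\beta_1$. Fix a prime $p$. Let the $p$-primary cyclic summands of $K_*(A)$ be $\mathbb Z/p^{k_\alpha}$, of parity $\epsilon_\alpha$. For $e\ge1$ put $\rho(\alpha,r)=r\,p^{\max(0,\ e-k_\alpha+\nu_p(r))}$.

**Corollary 6.1.** *The number of cyclic summands $\mathbb Z/p^a$ with $a\ge e$ in $K_\epsilon(A^{\otimes n}\rtimes S_n)$ is the sum over $i\equiv\epsilon\pmod 2$ of the coefficients of $q^nt^i$ in*
$$\frac1{1+t}\ \prod_{r\ge1}\frac{(1+tq^r)^{\beta_1}}{(1-q^r)^{\beta_0}}\ \left(\ \prod_\alpha\ \prod_{p^{k_\alpha}\nmid r}\frac{1+t^{1-2\epsilon_\alpha}\,q^{\rho(\alpha,r)}}{1-q^{\rho(\alpha,r)}}\ -\ 1\right).$$

*Proof.* Localize at $p$. Define an additive invariant $\chi$ of finite free complexes by $\chi(\Sigma^i\mathbb Z)=t^i$ and
$$\chi(\Sigma^iM(p^a))=\begin{cases}t^i(1+t)&a\ge e,\\0&a<e.\end{cases}$$
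It is multiplicative, by the formula for $M(a)\otimes M(b)$ in the proof of Lemma 2.3.

The inequality $k_\alpha-\nu_p(r)+\nu_p(j)\ge e$ holds exactly when $rj$ is a multiple of $\rho=\rho(\alpha,r)$. So the tensor factor indexed by $(\alpha,r)$ contributes
$$1+t^{-\epsilon_\alpha}(1+t)\frac{q^\rho}{1-q^\rho}=\frac{1+t^{1-2\epsilon_\alpha}q^\rho}{1-q^\rho}.$$
The factors $C(\mathbb Z,0)$ and $C(\mathbb Z,1)$ contribute the first product in the statement, and this product counts the free summands of the homology. Subtracting it from the total and dividing by $1+t$ gives the result. ∎

### Proof of Theorem B

For $b\in K_1(A)=KK(C_0(\mathbb R),A)$ put $\theta_r(b)=\mathcal F(b)(\theta_r)$. We first show that this is additive in $b$.

Consider the extension (10), or the direct sum of two copies of it. Then $F(B_0)$ vanishes in positive weights. So in positive weights the skeletal spectral sequence has an edge map
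$$\sigma\colon H_1(N)\to\pi_1F(Q),$$
which is natural for maps of extensions. Here $H_1(N)=\operatorname{Tor}_1^{\Lambda(K_0I)}(\mathbb Z,\mathbb Z)$ is the group of indecomposables of $\Lambda(K_0I)$. By the construction in Proposition 3.2, $\theta_r=\pm\sigma(h_r)$.

Let $i_1,i_2,\Delta$ be the two inclusions and the diagonal from (10) to the sum of two copies of it. Modulo decomposables, $h_r(a+a')\equiv h_r(a)+h_r(a')$. So naturality of $\sigma$ gives
$$\mathcal F(\Delta)\theta_r=\mathcal F(i_1)\theta_r+\mathcal F(i_2)\theta_r.$$
Composing with $(b,b')$ gives $\theta_r(b+b')=\theta_r(b)+\theta_r(b')$.

In the torsion-free supercommutative ring $\overline{\mathcal F(A)}$, odd elements square to zero. Also $H(a)^m=1$ with $m>0$ implies $H(a)=1$. Hence the classes $h_n(a)$ and $\theta_r(b)$ define a natural ring map
$$\Psi_A\colon\Lambda\big(\overline{K_0A}\big)\otimes\bigwedge\Big(\bigoplus_rq^r\,\overline{K_1A}\Big)\longrightarrow\overline{\mathcal F(A)}.$$

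*Finitely generated K-theory.* Here $A$ is KK-equivalent to $A'\oplus A''$, where $A'$ is a finite sum of copies of $\mathbb C$ and $C_0(\mathbb R)$, and $K_*(A'')$ is finite. By Theorem A, $\mathcal F_n(A'')$ is finite for $n>0$. So $\overline{\mathcal F(A)}=\mathcal F(A')$. Now Lemmas 2.1 and 2.2 and (11) show that $\Psi_A$ is an isomorphism.

Part 2 is immediate from Theorem A and $\mathcal F_1(A)=K_*(A)$.

The bound in part 3 holds because $k-\nu_p(r)+\nu_p(j)\le k+\lfloor\log_pn\rfloor$ whenever $rj\le n$. To attain it, take $r=1$ and $j=p^{\lfloor\log_pn\rfloor}$, and tensor with a free summand of weight $n-j$. Such a summand exists when $K_*(A)$ has positive rank.

*The general case.* Write $K_*(A)$ as an increasing union of finitely generated graded subgroups $V_l$. There are stable Kirchberg algebras $A_l\in\mathcal N$ with $K_*(A_l)=V_l$, and injective $*$-homomorphisms $A_l\to A_{l+1}$ inducing the inclusions [Rø, §§4.3, 8.2]. By (K2) their inductive limit is KK-equivalent to $A$.

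Both $P_n$ and $K_*$ commute with this limit. So $\mathcal F(A)\cong\varinjlim\mathcal F(A_l)$. The source and target of $\Psi$ commute with filtered colimits, and so does the $p$-primary torsion subgroup. All remaining assertions therefore follow from the finitely generated case. ∎

### Proof of Corollary C

By Haiman [Ha] and Bridgeland–King–Reid [BKR], there is a Fourier–Mukai equivalence $D^b(Y^{[n]})\simeq D^b_{S_n}(Y^n)$. Since $Y$ is projective, it induces a graded isomorphism of topological K-groups $K^*(Y^{[n]})\cong K^*_{S_n}(Y^n)$ [BKR, §10].

It remains to find $K^*(Y)$. The groups $H^2(Y;\mathbb Z)$ and $H^3(Y;\mathbb Z)$ each have torsion subgroup isomorphic to $\tau$, and the other cohomology groups are free.

The Atiyah–Hirzebruch spectral sequence degenerates. Indeed, its differentials vanish on $H^0$ and have torsion image, while $H^4=\mathbb Z$. The only possible nontrivial extension involves $H^4\subset K^0(Y)$, and this subgroup is split off by the pushforward $K^0(Y)\to\mathbb Z$. So $K^*(Y)$ is as stated, and Theorem A applies. ∎

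**Example.** For an Enriques surface, $K^0(Y)=\mathbb Z^{12}\oplus\mathbb Z/2$ and $K^1(Y)=\mathbb Z/2$. The homology of $C(\mathbb Z/2,0)\otimes C(\mathbb Z/2,1)$ in weights $1,2,3,4$ is, in each parity,
$$\mathbb Z/2,\qquad\mathbb Z/4\oplus\mathbb Z/2,\qquad(\mathbb Z/2)^4,\qquad\mathbb Z/8\oplus\mathbb Z/4\oplus(\mathbb Z/2)^6 .$$
Multiplying by $\prod_r(1-q^r)^{-12}=1+12q+90q^2+520q^3+2535q^4+\cdots$ gives:

| $n$ | rank of $K^0(Y^{[n]})$ | $K^1(Y^{[n]})\cong$ torsion of $K^0(Y^{[n]})$ |
|---|---|---|
| 2 | 90 | $\mathbb Z/4\oplus(\mathbb Z/2)^{13}$ |
| 3 | 520 | $(\mathbb Z/4)^{12}\oplus(\mathbb Z/2)^{106}$ |
| 4 | 2535 | $\mathbb Z/8\oplus(\mathbb Z/4)^{91}\oplus(\mathbb Z/2)^{664}$ |

By Theorem B, the torsion of $K^*(Y^{[n]})$ has exponent exactly $2^{1+\lfloor\log_2n\rfloor}$ for every $n\geq 1$.
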